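\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\bR}{\mathbf R}

\begin{document}
\title{The lifetime of the fluid limit for randomly driven hybrid systems, with application to the reliability of neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A neuron model with $N$ stochastic ion channels of each type receives the same random stimulus in every trial. We ask how long it follows its deterministic limit. If the stimulus synchronizes the deterministic model, we prove a central limit theorem, conditional on the stimulus, which is uniform up to exponentially long times. If moreover the number of spikes depends on the stimulus, the pathwise fluid limit nevertheless fails within a time of order $\sqrt N\log N$. For neurons attracted to a spiking loop we obtain the exact law. On the time scale $\sqrt N$, spikes are gained and lost according to a universal process with a single parameter, which is determined by the linear noise equations. This covers tonic firing and class~I excitability under stimuli of small fixed amplitude. In these regimes the number of channels needed to remain reliable for a time $T$ is asymptotic to an identified constant times $T^2$.
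\end{abstract}

\begin{center}\small
Mathematics Subject Classification: Primary 60F05; 60J76; 37H15. Secondary 92C20.
\end{center}

\section{Introduction}

This paper is about the lifetime of the fluid limit of a stochastic hybrid system, that is, of a differential equation coupled to a large population of jump processes \cite{Davis}. Pakdaman, Thieullen and Wainrib \cite{PTW}, extending Kurtz \cite{Kurtz}, proved a law of large numbers and a central limit theorem for such systems on a fixed time window. They raised a question from neuroscience: how many ion channels does a neuron need in order to stay reliable for a prescribed time $T$? Their estimate is informative up to $T$ of order $\sqrt{\log N}$, and Gronwall's lemma alone cannot go beyond $\log N$.

The simplest example has $N$ channels, each opening at rate $\alpha(V_N)$ and closing at rate $\beta(V_N)$. The fraction $e_N$ of open channels and an input current $I(t)$ drive the voltage through $\dot V_N=f(V_N,e_N,I(t))$. The fluid limit $x=(v,g)$ of $X_N=(V_N,e_N)$ solves
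\[
\dot v=f(v,g,I(t)),\qquad \dot g=(1-g)\alpha(v)-g\beta(v).
\]
We use the protocol by which reliability is measured. The stimulus $I$ is drawn at random once, and is then replayed in several trials with independent channel noise.

We prove three results. First, if the stimulus synchronizes the solutions of the deterministic system, the Gaussian approximation of $X_N(t)$ is valid at each time $t\le e^{cN}$. Second, this precision cannot hold along the whole path. Once the stimulus is able to change the number of spikes, $X_N$ makes a macroscopic error within a time of order $\sqrt N\log N$. Neither statement restricts the amplitude of the stimulus. Third, for a neuron attracted to a spiking loop we identify the limit law of the errors, jointly for any number of trials. In particular, the first time $\tau_N$ at which a trial has gained or lost a whole spike satisfies
\begin{equation}\label{intro}
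\Pb(\tau_N>t\sqrt N)\to e^{-\sqrt{2/\pi}\,\gamma t},\qquad
\gamma=\lim_{n\to\infty}\frac{\E\sqrt{S(n)}}{n}\in(0,\infty).
\end{equation}
Here $S(t)$ is the variance of the phase given by the moment equations of \cite{PTW}. Conditionally on the stimulus the limit is not exponential, because errors occur only at a sparse set of moments selected by the stimulus.

The rigorous long-time results that we know for such models concern constant inputs. The Gaussian approximation persists for very long times near a stable equilibrium \cite{Prod}, and the phase of a small-noise diffusion near a limit cycle diffuses on the time scale $N$ \cite{GPS}. In a random environment, Prodhomme and Strickler \cite{PS} found the exponent of a polynomial extinction time for epidemic models. The closest mathematical work is that of Warren \cite{Warren}, following Gaw\c edzki and Horvai \cite{GH}. He considers particles with small independent noises in a translation invariant Brownian flow on the line, and proves convergence to sticky Brownian motions. The Gaussian splitting rule of Theorem~\ref{main} appears in his paper, and the constant of Theorem~\ref{weak} has the form of his stickiness parameter. His proof uses the symmetries of that model. Ours has several dimensions, degenerate jump noise, no symmetry and no explicit invariant measure.

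In neuroscience, Mainen and Sejnowski \cite{MS} observed that a fluctuating stimulus produces much more reproducible spike times than a constant one. Schneidman, Freedman and Segev \cite{SFS} reproduced this numerically with stochastic channels. The accepted explanation is a negative Lyapunov exponent \cite{TT,LSY}. Formal phase reductions with an additional independent noise predict a heavy-tailed phase difference and intermittent phase slips \cite{GP,NAK}. Our theorems establish both the precision and the slips for the channel model itself, at a stimulus amplitude which does not depend on $N$.

The bound $\sqrt N\log N$ comes from an information inequality. The channels cannot tell apart two stimuli at distance $o(N^{-1/2})$, whereas an integer spike count must jump somewhere. The exact law comes from a phase which, after centring, is a martingale under the stimulus, like the mean return time phase of \cite{SP}. We prove that this phase is $C^1$ and monotone. Spikes are then gained or lost only through a discrete local time, accumulated on the scale $N^{-1/2}$ where the central limit theorem applies. The piecewise affine test functions that we use are of the kind introduced in \cite{HW}, and our expression for $\gamma$ is related to Goldie's constant \cite{Goldie}. The gradient estimates and the truncated distance adapt ideas of Hairer and Mattingly \cite{HM06,HM08}. We leave open the exact exponent when there is no attracting loop.

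Section 2 contains the model and the main results, and Section 3 applies them to neurons. Section 4 proves the two general theorems and Section 5 proves the exact law. The theorems of Section 3 are proved in the appendices.

\section{Model and main results}

\subsection{Model}

\paragraph{Stochastic hybrid model $(S_N)$}
The state is $X_N=(V_N,e_N)$. Here $V_N\in\R^p$, and $e_N$ lists the proportions of channels of each type in each state, so it lies in a product of simplices. We identify the affine hull of the state space with $\R^d$. Between jumps,
\[
\dot V_N=f(X_N,I(t)).
\]
There are finitely many transitions. The $j$th adds $\nu_j/N$ to $X_N$ at rate $N\lambda_j(X_N)$, where $\nu_j$ has no $V$ component. The functions $f$ and $\lambda_j$ are smooth, and $\lambda_j>0$ in the interior of the state space. This is the model of \cite{PTW} with an input.

\paragraph{Deterministic model $(D)$}
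Let $F=(f,0)+\sum_j\lambda_j\nu_j$. The fluid limit and the covariance of its Gaussian correction solve
\begin{equation}\label{D}
\dot x=F(x,I(t)),\qquad
\dot Q=\partial_xF\,Q+Q\,\partial_xF^{T}+\sum_j\lambda_j(x)\nu_j\nu_j^T,\quad Q(0)=0.
\end{equation}

\paragraph{Stimulus}
The input is constant on consecutive sampling intervals of length $t_0$. Its values are independent, with a common $C^2$ density which is positive on a bounded open interval and zero elsewhere. Filtered stimuli are obtained by adding the filter variables to $V$. Any sequence of values in the closed interval is called \emph{admissible}. \emph{Trials} are copies of $X_N$ which share the stimulus and are conditionally independent given it. The symbols $\Pb$ and $\E$ refer to both sources of randomness.

We group the samples into \emph{frames} of $k$ samples, where $k$ is at our disposal, and take the frame as the unit of time. The $n$th frame is a vector $\xi_n\in\R^k$, and $x_n:=x(n)$ satisfies $x_n=\varphi_{\xi_n}(x_{n-1})$ for smooth maps $\varphi_\xi$. Write $A_{j,n}$ for the derivative of $x_j\mapsto x_n$, $A_n=A_{0,n}$, and $\Sigma(x_0,\xi_1)=Q(1)$. We always assume:
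\begin{itemize}
\item[(H0)] There are compact sets $U\subset\hat U$ in the interior of the state space, with $U$ the closure of an open set, such that solutions of $(D)$ started in $U$ stay in $\hat U$ during any admissible frame and end it in the interior of $U$.
\end{itemize}
We fix $x(0)$ in the interior of $U$, take $X_N(0)=x(0)+O(1/N)$, and put
\[
E_N(T)=\sup_{t\le T}|X_N(t)-x(t)|.
\]
The letters $c,C$ denote positive constants which do not depend on $N$ or on time.

\subsection{Central limit theorem uniform in time}

The next hypothesis says that the neuron would be reliable without channel noise.
\begin{itemize}
\item[(H1)] (Synchronization.) There are $q\in(0,1]$ and $\beta<1$ such that any two solutions of $(D)$ started in $U$ with the same stimulus satisfy $\E|x_n-y_n|^q\le C\beta^n|x_0-y_0|^q$.
\end{itemize}

\begin{thm}\label{clt}
Assume (H0) and (H1). The family $(Q(t))_{t\ge0}$ is tight and, with $d_{BL}$ the bounded Lipschitz distance,
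\[
\lim_{N\to\infty}\ \sup_{t\le e^{cN}}\E\,d_{BL}\Big(\mathrm{Law}\big(\sqrt N(X_N(t)-x(t))\,\big|\,I\big),\ \mathcal N(0,Q(t))\Big)=0.
\]
Moreover $\Pb(E_N(T)>\delta)\le C(1+T)(\delta\sqrt N)^{-q}$ for all $T\ge0$ and $\delta\in(0,1]$.
\end{thm}

\subsection{An upper bound for the time of reliability}

A \emph{phase} is a smooth map $\theta$ from a neighbourhood of $\hat U$ to $\R/\Z$. We lift it to $\R$ along trajectories, and count one spike per turn.
\begin{itemize}
\item[(H2)] (Rate coding.) There is a phase such that, for each $x_0\in U$, the set of values of $\theta(x_n)$ over all admissible stimuli has a diameter which is unbounded in $n$.
\item[(H3)] (Passive membrane.) For some scalar product on $\R^p$,
$\langle f(v,e,I)-f(v',e,I),v-v'\rangle\le-c|v-v'|^2$.
\end{itemize}

\begin{thm}\label{ceiling}
Assume (H0)--(H3). There is $\delta_0>0$ such that, for all large $N$ and all $T\ge0$,
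\[
\Pb(E_N(T)\le\delta_0)\le2\exp\Big(-\frac{cT}{\sqrt N\log N}\Big).
\]
\end{thm}

Thus the lifetime of the fluid limit is polynomial, and lies between $N^{q/2}$ and $\sqrt N\log N$.

\subsection{The limit law of gained and lost spikes}

Suppose now that $\theta$ is part of smooth coordinates $(\theta,r)$ which map $U$ onto $\R/\Z\times B$, where $B$ is a closed ball of $\R^{d-1}$. Write vectors as $v=(v^\theta,v^r)$, split matrices into the corresponding blocks, and define the cone $\cC=\{v:|v^r|\le v^\theta\}$.
\begin{itemize}
\item[(C1)] (Attracting loop.) For all $x_0\in U$ and admissible $\xi$, the matrix $A=D\varphi_\xi(x_0)$ satisfies
\[
|A^{\theta r}|+|A^{r\theta}|+|A^{rr}|\le\tfrac14\min(1,A^{\theta\theta}).
\]
Also, for $t\in[0,1]$ the derivative of $x_0\mapsto\theta(x(t))$ is positive on $\cC\setminus\{0\}$.
\item[(C2)] (Stimulus and channels act on the phase.) For all such $x_0$ and $\xi$, the ranges of $\partial_\xi\varphi_\xi(x_0)$ and of $\Sigma(x_0,\xi)$ both meet the interior of $\cC$.
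\item[(C3)] (Contraction is possible.) For any $x_0,y_0\in U$, some admissible stimulus gives $\inf_n|x_n-y_n|=0$. For any $x_0\in U$ and any vector $v$, some admissible stimulus gives $\inf_n|A_nv|=0$.
\end{itemize}
These conditions concern only the equations \eqref{D}. We verify them in Section 3.

Let $K_N(t)$ be the integer nearest to $\theta(X_N(t))-\theta(x(t))$. It is the net number of spikes that the trial has gained. Let
\[
\tau_N=\inf\{t:|\theta(X_N(t))-\theta(x(t))|\ge1\},\qquad
S(t)=\nabla\theta(x(t))\,Q(t)\,\nabla\theta(x(t))^T.
\]
To make the phase always defined, we stop a trial if it leaves a small neighbourhood of $\hat U$. By Lemma~\ref{frame}, this happens before time $T$ with probability at most $C(1+T)e^{-cN}$.

\paragraph{The limit process}
For $\gamma>0$, let $(t_j,u_j)$ be the points of a Poisson process on $\R_+\times\R$ with intensity $\gamma\,dt\,du$. Let $G^i_j$ be independent standard normal variables, and put
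\[
\mathcal K^i(t)=\sum_{t_j\le t}\mathcal J(G^i_j,u_j),\qquad
\mathcal J(y,u)=\mathbf 1_{0<u<y}-\mathbf 1_{y<u<0}.
\]
Only finitely many terms are nonzero. Let $\mathcal T^i$ be the first jump time of $\mathcal K^i$. One may think that at time $t_j$ the stimulus places a threshold $u_j$ standard deviations away from the deterministic solution. Trial $i$ gains or loses a spike if its own fluctuation $G^i_j$ lies beyond this threshold.

\begin{thm}\label{main}
Assume (H0), (H2) and (C1)--(C3). Then (H1) holds, and:
\begin{enumerate}
\item[(i)] The limit $\gamma=\lim_{n}n^{-1}\E\sqrt{S(n)}$ exists, belongs to $(0,\infty)$, and does not depend on $x(0)$.
\item[(ii)] $\Pb(E_N(T)>\delta)\le C(1+T)/(\delta\sqrt N)$ for all $T\ge0$ and $\delta\in(0,1]$.
\item[(iii)] For any number $m$ of trials,
\[
\big((K^i_N(t\sqrt N))_{t\ge0},\ \tau^i_N/\sqrt N\big)_{i\le m}\ \Longrightarrow\ (\mathcal K^i,\mathcal T^i)_{i\le m}
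\]
in the sense of finite-dimensional distributions. The second moments of the vector $(K^i_N(t\sqrt N))_{i\le m}$ also converge.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Under the same hypotheses \eqref{intro} holds, and $E_N(T_N)\to0$ in probability if and only if $T_N=o(\sqrt N)$. With $\Phi$ the normal distribution function,
\[
\Pb(\tau_N>t\sqrt N\mid I)\Longrightarrow\prod_{t_j\le t}\Phi(|u_j|),\qquad
\E\,\mathrm{Var}\big(K_N(t\sqrt N)\mid I\big)\to\frac{\gamma t}{\sqrt\pi}.
\]
\end{cor}

\begin{proof}
The process $\mathcal K^1$ jumps at rate $\gamma\E|G|=\gamma\sqrt{2/\pi}$, which gives \eqref{intro}. Before $\tau_N$ the phase difference passes close to $\pm1/2$, so the criterion follows from \eqref{intro} and (ii). The $m$th moment of the conditional probability is $\Pb(\min_{i\le m}\tau^i_N>t\sqrt N)$, and it tends to the $m$th moment of the product. The mean conditional variance is $\frac12\E(K^1_N-K^2_N)^2$, and it tends to $\frac12\gamma t\,\E|G^1-G^2|$.
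\end{proof}

\section{Application to neuron models}

\subsection{Conductance-based models}

The Hodgkin--Huxley and Morris--Lecar models, with two-state gates or with multistate channels, have a voltage equation of the form
\[
C_m\dot V=I-g_L(V-V_L)-\sum_ig_i(e)(V-V_i),\qquad g_L>0,\ g_i\ge0.
\]
Hence (H3) holds for all of them. With a weighted scalar product, it still holds when the stimulus first passes through a stable linear filter.

\subsection{Tonic firing and class I excitability}

Let the samples of the stimulus be $I_0+\sigma\iota$, where $\iota$ has a fixed density as in Section 2.1, positive at $0$. Suppose that for the constant input $I_0$ the system $(D)$ has a smooth invariant closed curve $\Gamma$ in the interior of the state space, of one of the following two kinds.
\begin{itemize}
\item[(T)] \emph{Tonic firing.} The curve $\Gamma$ is a hyperbolic attracting periodic orbit, with period $T_0$ and asymptotic phase $\theta\in\R/\Z$. The phase response curve $\Delta=\nabla\theta\cdot\partial_IF$, as a function of $\theta$ on $\Gamma$, has minimal period $1$. The ratio $\alpha=t_0/T_0$ is irrational or sufficiently small. For some $j$, $\nabla\theta\cdot\nu_j\not\equiv0$ on $\Gamma$.
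\item[(E)] \emph{Class I threshold.} The curve $\Gamma$ consists of a nondegenerate saddle-node $x_*$, whose other eigenvalues have negative real parts, and of a homoclinic orbit returning along the centre direction. The left null vector $\pi_*$ at $x_*$ satisfies $\pi_*\partial_IF\ne0$, and $\pi_*\nu_j\ne0$ for some $j$.
\end{itemize}
In case (E) the mean of the stimulus may be subthreshold, so that all spikes are caused by its fluctuations.

\begin{thm}\label{neuron}
In cases (T) and (E) there are $k$, $U$ and $\sigma_0>0$ such that (H0), (H2) and (C1)--(C3) hold for every $\sigma\in(0,\sigma_0)$. Hence Theorems \ref{clt} and \ref{main} apply.
\end{thm}

For scalar $V$ and connected kinetic schemes, the condition on the $\nu_j$ holds as soon as $\partial_ef\ne0$ somewhere on $\Gamma$ (at $x_*$ in case (E)). Indeed, if it failed then $\nabla\theta$, or $\pi_*$, would be a nonzero multiple of $dV$, and the adjoint linearized equation would force $\partial_ef=0$. The other conditions describe the usual repetitive firing of the Hodgkin--Huxley model and the usual class~I onset of the Morris--Lecar model \cite{ET}. For the classical parameter values they are known from numerical computation, and we do not prove them here.

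\subsection{The number of channels and neural coding}

For weak stimuli, $\gamma$ has a closed form. In case (T), with any unit of time, put
\[
R(\theta)=T_0\int_0^\alpha\Delta(\theta+s)\,ds,\quad
b^2=\frac1{t_0}\int_0^1R'(\theta)^2d\theta,\quad
\mathcal D=\int_\Gamma\sum_j\lambda_j(\nabla\theta\cdot\nu_j)^2\,d\theta.
\]

\begin{thm}\label{weak}
In case (T), assume that $\alpha$ is irrational, $\E\iota=0$ and $\E\iota^2=1$. Then
\[
\lim_{\sigma\to0}\frac{\gamma}{\sigma}=b\sqrt{\frac{\mathcal D}{2\pi}}.
\]
\end{thm}

\paragraph{Number of channels}
By \eqref{intro}, as $T\to\infty$ the probability that no spike is gained or lost during $[0,T]$ tends to $P_0\in(0,1)$ exactly when
\[
N\sim\frac{2\gamma^2}{\pi}\,\frac{T^2}{(\log P_0)^2}.
\]
In the setting of Theorem~\ref{weak}, $2\gamma^2/\pi\sim\sigma^2b^2\mathcal D/\pi^2$ as $\sigma\to0$.

\paragraph{Spike timing and spike count}
Under a constant input on a limit cycle, \eqref{D} gives $S(t)\sim\mathcal Dt$, which corresponds to a phase variance $\mathcal Dt/N$. A fluctuating stimulus changes this in two opposite ways. The error in the state at a given time remains of order $N^{-1/2}$, which is the effect observed in \cite{MS}. But the variance of the spike count between trials is already of order one at times of order $\sqrt N$.

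\paragraph{Langevin approximation}
The proofs of Theorems \ref{clt} and \ref{main} use the channel noise only through Lemma~\ref{frame}, which also holds for the Langevin approximation. That approximation therefore gives the same limit law, with the same $\gamma$. This contrasts with escape problems at constant input, where it can give the wrong exponential rate \cite{PTW2}.

\section{Proof of the general theorems}

We put $\eps=N^{-1/2}$, drop the index $N$, and write $X_n=X(n)$.

\subsection{Estimates on a bounded window}

Fix a small $\delta_1>0$. The dynamics of $(S_N)$ makes sense from any point of $U$, on the lattice or not, for as long as it stays near $\hat U$. In frame $n+1$, compare the trial with the solution of $(D)$ started from $X_n$. If their distance ever exceeds $\delta_1$, replace the trial by that solution during this frame. By (H0) the modified trial is in $U$ at all integer times. Let $\eps\zeta_{n+1}$ be the largest distance between the two during the frame, after the replacement.

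\begin{lem}\label{frame}
Condition on any admissible stimulus.
\begin{enumerate}
\item[(a)] Given the past, a replacement in frame $n+1$ has probability at most $Ce^{-cN}$, and $\zeta_{n+1}>y$ has probability at most $Ce^{-cy^2}$.
\item[(b)] Fix $L$ and $M$. If $X(0)=x(0)+\eps z$ with $|z|\le M$ and both points in $U$, then $(X(t)-x(t))/\eps$ has bounded moments of every order, and the distance $d_{BL}$ from its law to $\mathcal N(\partial_{x(0)}x(t)\,z,Q(t))$ tends to $0$. This is uniform in $t\le L$, $x(0)$, $z$ and the stimulus.
\end{enumerate}
\end{lem}

\begin{proof}
These are the estimates of \cite[Sections 4 and 5]{PTW}, and we recall why they are uniform. Until it leaves a neighbourhood of $\hat U$, $X(t)-X(0)-\int_0^tF(X,I)\,ds$ is a martingale with jumps $O(1/N)$ occurring at rate $O(N)$. The exponential martingale inequality and Gronwall's lemma give (a) and the moment bounds. For (b), by compactness it suffices to consider convergent sequences of data. The martingale divided by $\eps$ has jumps $O(\eps)$, and its bracket tends to $\int\sum_j\lambda_j(x)\nu_j\nu_j^Tds$. The martingale central limit theorem \cite[Theorem 7.1.4]{EK}, Taylor's formula for $F$ and Gronwall's lemma conclude.
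\end{proof}

By (a), the modification does not affect the conclusions of Theorems \ref{clt} and \ref{main}. For the second moments in the latter, note that the phase of a stopped trial at time $T$ has fourth moment $O(1+T^4)$. We use modified trials everywhere except in Section 4.3.

\subsection{Proof of Theorem \ref{clt}}

Choose $L$ with $C\beta^L\le1/2$ in (H1). Comparing $X_{n+L}$ with the solution of $(D)$ started from $X_n$ at time $n$ gives
\[
\E|X_{n+L}-x_{n+L}|^q\le\tfrac12\E|X_n-x_n|^q+C\eps^q.
\]
Hence
\begin{equation}\label{tight}
\sup_n\ \E\sup_{n\le t\le n+1}|X(t)-x(t)|^q\le C\eps^q,
\end{equation}
and a union bound gives the estimate on $E_N(T)$.

Letting $y_0\to x_0$ in (H1) gives $\E\|A_n\|^q\le C\beta^n$. We have
\begin{equation}\label{Qsum}
Q(n)=\sum_{j=1}^nA_{j,n}\Sigma(x_{j-1},\xi_j)A_{j,n}^T,
\end{equation}
so $\E\|Q(n)\|^{q/2}$ is bounded and $(Q(t))$ is tight.

Now let $L$ be arbitrary. For $t\le L$, use Lemma~\ref{frame}(b). For $t>L$, put $n=\lfloor t\rfloor-L$ and $z=(X_n-x_n)/\eps$, and let $A$ be the derivative of $x_n\mapsto x(t)$. Then $Q(t)=AQ(n)A^T+Q'$, where $Q'$ is the covariance generated after time $n$. By \eqref{tight}, $z$ is tight, uniformly in $n$ and $N$. So by Lemma~\ref{frame}(b), the law of $(X(t)-x(t))/\eps$ given $I$ and $X_n$ is within $o(1)$ of $\mathcal N(Az,Q')$, in mean and uniformly in $t$. As $L\to\infty$, both $Az$ and $AQ(n)A^T$ tend to $0$ in probability, uniformly in $t$ and $N$. Let $N\to\infty$ and then $L\to\infty$. \qed

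\subsection{Proof of Theorem \ref{ceiling}}

Take $\delta_0$ small, and such that points of $\hat U$ whose phases differ by $1/2$ are at least $3\delta_0$ apart. Let $L=\lceil C_1\log N\rceil$, with $C_1$ chosen below. Start $(D)$ from any $x_0\in U$ and $(S_N)$ from any state, and put
\[
\Pi(I)=\Pb(E_N(L)>\delta_0\mid I).
\]
We prove that $\E\Pi(I)\ge c\eps$, uniformly in the two initial states. The theorem then follows from the Markov property at the multiples of $L$.

\paragraph{Step 1: nearby stimuli cannot be distinguished}
Fix $m$. Let $I$ and $I'$ differ by at most $\eta\eps$ during the first $m$ frames and agree afterwards. Say that they are \emph{separated} if the corresponding solutions of $(D)$ satisfy $|x(t)-x'(t)|\ge3\delta_0$ for some $t\le L$. We claim that, if $\eta$ is small enough in terms of $m$, separated stimuli satisfy
\begin{equation}\label{two}
\Pi(I)+\Pi(I')\ge1/2.
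\end{equation}

A path of the channels determines a voltage $V$ under $I$ and a voltage $V'$ under $I'$. Stop the path at time $L$, or when $|(V,e)-x|$ first exceeds $\delta_0$. Until then (H3) gives $|V-V'|\le C\eta\eps e^{-ct}$, and the rates $\lambda_j=\lambda_j(V,e)$ and $\lambda'_j=\lambda_j(V',e)$ are bounded above and below. Let $P$ and $P'$ be the laws of the channel path under $I$ and $I'$. For the stopped path, their relative entropy is
\[
\E_P\int N\sum_j\Big(\lambda_j\log\frac{\lambda_j}{\lambda_j'}-\lambda_j+\lambda_j'\Big)dt
\le CN\,\E_P\int|V-V'|^2dt\le C\eta^2 .
\]
Let $\Omega$ be the set of channel paths for which $|(V,e)-x|\le\delta_0$ on $[0,L]$, and define $\Omega'$ likewise with $V'$ and $x'$. By Pinsker's inequality, $P(\Omega)\le P'(\Omega)+1/2$ for small $\eta$. For separated stimuli and large $N$, the sets $\Omega$ and $\Omega'$ are disjoint. Thus $P(\Omega)+P'(\Omega')\le3/2$, which is \eqref{two}.

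\paragraph{Step 2: the spike count jumps}
The lifted increment $\theta\circ\varphi_\xi-\theta$ is a Lipschitz function on $U$. By (H1), the total variation of the sequence $\theta(x_n)-\theta(y_n)$ therefore has expectation at most a constant $C_0$, for any two solutions with the same stimulus. A phase difference larger than $2C_0+1$ thus stays at least $1$ forever with probability at least $1/2$.

By (H2) there are $m$ and two sequences $w,w'$ of $m$ frames, in the interior of the admissible cube, which produce a phase difference larger than $2C_0+1$ at time $m$. The same holds for $w+z$ and $w'+z$ with $z$ in a small ball, and for all initial points near $x_0$. Finitely many such choices cover $U$, so the constants below are uniform.

Let $z$ be uniform in that ball and let $J=\lceil C_2/\eps\rceil$. For $0\le i\le J$, let $I^i$ start with $w+z+\frac iJ(w'-w)$ and continue with a random stimulus common to all $i$. Take $C_2$ so large that Step 1 applies to $I^i$ and $I^{i+1}$. Let $d_i$ be the difference between their lifted phases at time $L$. By (H1),
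\[
\Pb\big(\mathrm{dist}(d_i,\Z)>1/(2J)\text{ for some }i\big)\le CJ^{1+q}\beta^{L-m}\le1/4
\]
if $C_1$ is large. Also $|\sum_id_i|\ge1$ with probability at least $1/2$. So with probability at least $1/4$, some $|d_i|$ is at least $1/2$. By continuity in time, $I^i$ and $I^{i+1}$ are then separated. Now \eqref{two} gives $\sum_{i=0}^J\E\Pi(I^i)\ge1/8$.

The law of each $I^i$ has density at most $C$ with respect to the law of the stimulus. Hence $\E\Pi(I)\ge c/J\ge c'\eps$. \qed

\section{Proof of the limit law}

We assume (H0), (H2) and (C1)--(C3), and work in the coordinates $(\theta,r)$. Let $\chi(v)=(|v^r|-|v^\theta|)_+$. Shortening $v^r$ by $\chi(v)$ moves $v$ into $\pm\cC$. By the triangle inequality, a matrix $A$ as in (C1) satisfies
\begin{align}
&(Av)^\theta-|(Av)^r|\ge\tfrac34A^{\theta\theta}v^\theta&&\text{if }v\in\cC,\label{c1}\\
&\chi(Av)\le\tfrac14\chi(v)&&\text{for all }v,\label{c2}\\
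&|(Av)^r|\le\tfrac14|v^r|&&\text{if }|v^\theta|\le|v^r|.\label{c3}
\end{align}
Here $A^{\theta\theta}>0$ because $A$ is invertible. The inequality in (C1) defines a convex set of matrices, and the lifted tube $\R\times B$ is convex. So \eqref{c1} and \eqref{c2} also apply to the difference of two lifted points and the difference of their images under $\varphi_\xi$.

\subsection{A martingale phase}

Let $Pg(x)=\E g(\varphi_{\xi_1}(x))$. We apply $P$ to functions on $U$ and to the lifted phase.

\begin{prop}\label{phase}
There are $\tilde h\in C^1(U)$ and $\rho\in\R$ such that $h=\theta+\tilde h$ satisfies $Ph=h+\rho$. Its gradient $\ell=\nabla h$ is the uniform limit of $\nabla P^n\theta$, and
\begin{equation}\label{pos}
\ell(x_0)=\E\,\ell(x_1)A_1,\qquad \ell(x)v\ge c|v|\quad(x\in U,\ v\in\cC).
\end{equation}
For every continuous $g$ on $U$, $P^ng$ converges uniformly to a constant $\langle g\rangle$.
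\end{prop}

\begin{proof}
We first show that, in the supremum norm,
\begin{equation}\label{LY}
\|\nabla P^ng\|\le C4^{-n}\|\nabla g\|+C_n\|g\|.
\end{equation}
By (C2) and a partition of unity, there is a smooth $\eta(x_0,\xi_1)\in\R^k$ such that $w=\partial_\xi\varphi\,\eta$ satisfies $w^\theta-|w^r|\ge c$. Given $|v|\le1$, put
\[
a=\frac{(A_nv)^\theta}{(A_{1,n}w)^\theta},\qquad z_j=A_jv-aA_{1,j}w\quad(1\le j\le n).
\]
The denominator is positive by \eqref{c1}, so $a$ is a smooth function of the stimulus. Since $z_n^\theta=0$, \eqref{c1} forces $|z_j^\theta|\le|z_j^r|$ for every $j$. For $j=1$ this gives $|a|\le C$, and then \eqref{c3} gives $|z_n|\le C4^{-n}$. Now
\[
\nabla P^ng(x_0)v=\E\,\nabla g(x_n)z_n+\E\big[a\,\eta\cdot\nabla_{\xi_1}(g(x_n))\big].
\]
Integrating the last term by parts against the density of $\xi_1$ proves \eqref{LY}.

By \eqref{LY} and $\|Pg\|\le\|g\|$, the powers of $P$ are bounded on $C^1(U)$. The unit ball of $C^1(U)$ is relatively compact in $C(U)$. By Hennion's theorem \cite{Hennion}, \eqref{LY} then implies that the essential spectral radius of $P$ on $C^1(U)$ is at most $1/4$.

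Suppose $Pg=zg$ with $|z|=1$ and $g\neq0$. On the set where $|g|$ is maximal, $g\circ\varphi_\xi=zg$ for every admissible $\xi$. This set is therefore invariant, and $|g(x_n)-g(y_n)|$ is constant for two solutions in it. By (C3), $g$ is constant on this set, so $z=1$. We may now take $g$ real. The sets where it is maximal and minimal are both invariant, and (C3) shows that $g$ is constant.

Hence $P^ng\to\langle g\rangle$ exponentially fast in $C^1$. By density the convergence is uniform for continuous $g$. Take
\[
\rho=\langle P\theta-\theta\rangle,\qquad \tilde h=\sum_{n\ge0}P^n(P\theta-\theta-\rho).
\]
Then $Ph=h+\rho$ and $P^n\theta=h+n\rho-P^n\tilde h$. This gives the identity in \eqref{pos} and $\nabla P^n\theta\to\ell$. In particular $\ell\ge0$ on $\cC$, by \eqref{c1}.

Suppose $\ell(x_0)v=0$ for some $v\in\cC\setminus\{0\}$. Then $\ell(x_n)A_nv=0$ for every admissible stimulus. For $n\ge1$ the vector $A_nv$ is interior to $\cC$, so $\ell(x_n)=0$. Thus $h(x_n)$ does not depend on the stimulus. Since $\tilde h$ is bounded, this contradicts (H2). Compactness completes the proof of \eqref{pos}.
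\end{proof}

For $v\in\cC$, the process $\ell(x_n)A_nv$ is a nonnegative martingale comparable to $|A_nv|$. Consequently, uniformly in $n$, $x_0$ and $z\in\R^d$,
\begin{equation}\label{L1}
\E\|A_n\|\le C,\qquad \E|\ell(x_n)A_nz|\le|\ell(x_0)z|+C\chi(z).
\end{equation}

\begin{lem}
(H1) holds with $q=1/2$.
\end{lem}

\begin{proof}
Consider the compact set of pairs $(x_0,v)$ with $v\in\cC$ and $\ell(x_0)v=1$. On it the continuous functions $\E(\ell(x_n)A_nv)^{1/2}$ decrease with $n$. At each point they eventually drop below $1$, because the martingale is not constant, by (C3). By compactness this happens at a common $n$. Iterating gives $\sup_{x_0}\E\|A_n\|^{1/2}\to0$. So there are $L$ and $\eta$ such that
\[
\E|x_L-y_L|^{1/2}\le\tfrac12|x_0-y_0|^{1/2}\quad\text{when }|x_0-y_0|\le\eta.
\]
It follows that $W_j=\min(|x_{jL}-y_{jL}|,\eta)^{1/2}$ is a supermartingale. By (C3) and compactness, there are $J$ and $c_0\in(0,1)$ such that any pair comes within $\eta/4$ at one of the times $L,\dots,JL$ with probability at least $c_0$. Then $\E W_J\le(1-c_0/2)W_0$. This follows from the display if $|x_0-y_0|\le\eta$, and from optional stopping otherwise. Iterate, and note that $W_j$ is comparable to $|x_{jL}-y_{jL}|^{1/2}$.
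\end{proof}

\subsection{The constant $\gamma$}

Let $s_n=(\ell(x_n)Q(n)\ell(x_n)^T)^{1/2}$.

\begin{prop}\label{gam}
There is $\gamma\in(0,\infty)$ such that $\E s_{n+1}-\E s_n\to\gamma$, uniformly in $x_0$. Moreover $\E\sqrt{S(n)}/n\to\gamma$.
\end{prop}

\begin{proof}
We have $\E[s_{n+1}\mid\xi_1,\dots,\xi_n]-s_n=\kappa(x_n,Q(n))$, where
\[
\kappa(x_0,Q)=\E\sqrt{|\ell(x_1)A_1Q^{1/2}|^2+\ell(x_1)\Sigma(x_0,\xi_1)\ell(x_1)^T}-|\ell(x_0)Q^{1/2}|.
\]
This function is continuous. It is strictly positive by Jensen's inequality and \eqref{pos}, since (C2) makes the second term under the root positive.

Let $Z_0=0$ and $Z_{n+1}=A_{n,n+1}Z_n+\Sigma(x_n,\xi_{n+1})^{1/2}G_{n+1}$, with independent standard Gaussian vectors $G_n$. Given $I$, the vector $Z_n$ has law $\mathcal N(0,Q(n))$, so
\[
s_n=\sqrt{\pi/2}\;\E\big[\,|\ell(x_n)Z_n|\ \big|\ I\big].
\]
By \eqref{c2}, $\E[\chi(Z_n)\mid I]\le C$. Then \eqref{L1} shows that $\kappa(x_n,Q(n))\le C$ for all $n$, all $x_0$ and all admissible stimuli.

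Let $Q^L(n)$ be the sum of the last $L$ terms in \eqref{Qsum}. The same bound holds for $\kappa(x_n,Q^L(n))$, and $\E\|Q(n)-Q^L(n)\|^{1/4}\le C\beta^L$. By tightness and continuity, $\E\kappa(x_n,Q(n))-\E\kappa(x_n,Q^L(n))$ tends to $0$ as $L\to\infty$, uniformly in $n\ge L$ and $x_0$. For fixed $L$, the second expectation is $P^{n-L}$ applied to a continuous function, so it converges uniformly to a constant. Hence $\E\kappa(x_n,Q(n))$ converges uniformly to a finite constant $\gamma$. Tightness of $Q(n)$ and positivity of $\kappa$ give $\gamma>0$.

Finally, choose $Z_n'\in\pm\cC$ within $\chi(Z_n)$ of $Z_n$. The sign of $(A_{n,n+L}Z'_n)^\theta$ is known at time $n$. So for fixed $L$,
\[
\E|Z^\theta_{n+L}|=\E|\nabla P^L\theta(x_n)Z'_n|+O_L(1).
\]
By Proposition~\ref{phase}, the ratio of $|\nabla P^L\theta(x_n)Z'_n|$ to $|\ell(x_n)Z'_n|$ tends to $1$ uniformly as $L\to\infty$. Divide by $n$, let $n\to\infty$, and then let $L\to\infty$.
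\end{proof}

This proves Theorem~\ref{main}(i).

\subsection{A bound on the local time}

Consider $m$ lifted trials $X^1,\dots,X^m$, and put $X^0=x$. Let $\cF_n$ be generated by the stimulus and the trials up to time $n$, and let $\zeta_n$ now denote the maximum over the trials. Define
\[
D_n=\big(h(X^i_n)-h(x_n)\big)_{1\le i\le m},\qquad
\eps Y_n=\max_{0\le i,j\le m}\ \max_{l\in\Z}\chi\big(X^i_n-X^j_n-(l,0)\big).
\]
By \eqref{c2},
\begin{equation}\label{Y}
Y_{n+1}\le Y_n/4+C\zeta_{n+1},
\end{equation}
so all moments of $Y_n$ are bounded uniformly in $n$ and $N$.

Set $y_0=0$. The hyperplanes $y_i-y_j\in\Z$, $0\le i<j\le m$, cut $\R^m$ into simplices, which we call \emph{cells}. For a function $\psi$ on $\R^m$, let $\mathrm{Lip}_n(\psi)$ be its Lipschitz constant on a ball of sufficiently large fixed radius centred at $D_n$.

\begin{lem}\label{drift}
If $\psi$ is continuous and affine on each cell, then
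\[
\big|\E[\psi(D_{n+1})-\psi(D_n)\mid\cF_n]\big|\le C\eps\,\mathrm{Lip}_n(\psi)\,(1+Y_n).
\]
\end{lem}

\begin{proof}
Write $\varphi=\varphi_{\xi_{n+1}}$ and $\hat D^i=h(\varphi X^i_n)-h(\varphi x_n)$. Then
\[
\E[\hat D\mid\cF_n]=D_n,\qquad |D_{n+1}-\hat D|\le C\eps\zeta_{n+1},
\]
and both $\hat D$ and $D_{n+1}$ are within a bounded distance of $D_n$.

Choose a closed cell containing $D_n$. It is defined by inequalities $y_i-y_j\ge l_{ij}$ with integers $l_{ij}$. We claim that $\hat D$ violates each of them by at most $C\eps Y_n$. Put $y=X^i_n$ and $z=X^j_n+(l_{ij},0)$, so that $h(y)\ge h(z)$. Move the $r$ coordinate of $y$ towards that of $z$ by at most $\eps Y_n$, to obtain $y'$ with $y'-z\in\pm\cC$.
\begin{itemize}
\item If $y'-z\in\cC$, then $h(\varphi y')\ge h(\varphi z)$ by \eqref{c1} and \eqref{pos}.
\item If $z-y'\in\cC$, then $c|z-y'|\le h(z)-h(y')\le C\eps Y_n$.
\end{itemize}
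In both cases $h(\varphi y)\ge h(\varphi z)-C\eps Y_n$, as claimed.

Up to translation there are finitely many cells. Moving $\hat D$ towards the barycentre therefore shows that it is within $C\eps Y_n$ of the cell. Let $\psi_0$ be the affine function equal to $\psi$ on the cell. Then $|\psi(\hat D)-\psi_0(\hat D)|\le C\eps\,\mathrm{Lip}_n(\psi)Y_n$, while $\E[\psi_0(\hat D)\mid\cF_n]=\psi(D_n)$.
\end{proof}

\paragraph{Proof of Theorem \ref{main}(ii)}
Take $m=1$ and $\psi(y)=|y|$. Optional stopping gives
\[
\Pb\big(\max_{n\le T}|D_n|>\delta\big)\le C\eps(1+T)/\delta.
\]
By \eqref{pos}, the distance between $X$ and $x$ on $[n,n+1]$ is at most $C(|D_n|+\eps Y_n+\eps\zeta_{n+1})$. Markov's inequality and a union bound control the last two terms. \qed

Next let $\psi$ interpolate $y^4$ linearly between the integers. Lemma~\ref{drift} and Young's inequality give $\E\psi(D_{n+1})\le(1+C\eps)\E\psi(D_n)+C\eps$. So fourth moments are bounded for $n\le t/\eps$. The convergence of second moments in (iii) will thus follow from convergence in law.

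\subsection{Convergence of the spike counts}

Write $K_n=(K^i(n))_{i\le m}$. Fix $\omega\in\R^m$, let $g(l)=e^{\mathrm i\,\omega\cdot l}$ for $l\in\Z^m$, and put
\[
\psi(y)=\int_0^1g\big(\lfloor y_1+u\rfloor,\dots,\lfloor y_m+u\rfloor\big)\,du.
\]
This function is bounded, Lipschitz and affine on each cell. For $l\in\Z^m$ and $\max_i|y_i|<1/2$,
\begin{equation}\label{Psi}
\psi(l+y)=g(l)(1+\Psi(y)),\qquad
\Psi(y)=\int_\R\Big(g\big((\mathcal J(y_i,u))_{i\le m}\big)-1\Big)du.
\end{equation}
The function $\Psi$ is Lipschitz and positively homogeneous of degree one. Let $G$ be a standard Gaussian vector of $\R^m$. The limit $(\mathcal K^i)_{i\le m}$ is a compound Poisson process with $\E g(\mathcal K(t))=e^{t\Lambda}$, where $\Lambda=\gamma\,\E\Psi(G)$.

Let $\Omega_n$ be the event that $|X^i_n-x_n|\le M\eps$ for every $i$, the distance being measured in $U$ and not in its lift. By \eqref{tight}, $\Pb(\Omega_n^c)\le CM^{-1/2}$. Fix $L$ and condition on $\cF_n$, on the event $\Omega_n$. Write $X^i_n=x_n+\eps z^i$. Then $D_n=K_n+O(M\eps)$. By Lemma~\ref{frame}(b), and because $h$ is $C^1$, the vector $(D_{n+L}-K_n)/\eps$ has bounded moments and is uniformly close in law to
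\[
\big(\ell(x_L)A_Lz^i+s_LG^i\big)_{i\le m}.
\]
Here $x_L$, $A_L$ and $s_L$ are computed from the initial point $x_n$, and $G$ is independent of them. By \eqref{L1} the first term has mean absolute value at most $CM$, whatever $L$ is. Hence \eqref{Psi} gives, on $\Omega_n$,
\[
\E[\psi(D_{n+L})\mid\cF_n]-\psi(D_n)
=\eps\,g(K_n)\big(\E s_L\;\E\Psi(G)+O(M)+o(1)\big).
\]
The term $O(M)$ is uniform in $L$, and $o(1)$ refers to $N\to\infty$ with $L$ and $M$ fixed.

On $\Omega_n$ we also have $g(K_n)=\psi(D_n)+O(M\eps)$. By Proposition~\ref{gam}, $\E s_L/L\to\gamma$ uniformly. By Lemma~\ref{drift} and the Cauchy--Schwarz inequality, the event $\Omega_n^c$ contributes at most $C\eps LM^{-1/4}$ in $L^1$. Given $\eta>0$, choose $M$ large, then $L$ large. For all large $N$ and all $n$ we obtain
\[
\E\big|\E[\psi(D_{n+L})\mid\cF_n]-(1+\eps L\Lambda)\psi(D_n)\big|\le\eta\,\eps L.
\]
Iterate this over $\lfloor t/(\eps L)\rfloor$ blocks. The total error is at most $C_t\eta$, and Lemma~\ref{drift} covers the last incomplete block. By \eqref{tight}, $\psi(D_n)-g(K_n)\to0$ in $L^1$, uniformly in $n$. Since $\eta$ is arbitrary,
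\[
\sup_n\E\big|\E[g(K_{n+\lfloor t/\eps\rfloor}-K_n)\mid\cF_n]-e^{t\Lambda}\big|\to0.
\]
By \eqref{tight} again, $K$ is constant on any given window of bounded length with probability tending to $1$, so times may be rounded. This proves the convergence of the finite-dimensional distributions of the counts.

\subsection{The first failure}

It remains to show that $\tau_N$ can be read from the counts at finitely many times. It suffices to treat one trial. Fix $t>0$.

\paragraph{A nonzero count implies failure}
We show that $\Pb(K_n\ne0,\ \tau_N>t/\eps)\to0$ when $\eps n\to t'<t$. Fix $J$ and $L$, and consider the times $n+jL$ for $j\le J$. With probability tending to $1$, $K$ takes the same value at all of them. If this value is nonzero and $\tau_N>t/\eps$, then $\theta(X)-\theta(x)-K$ has the sign opposite to $K$ at each of these times.

On $\Omega_{n+jL}$, the next value of this quantity, divided by $\eps$, is close in law to $(A_Lz)^\theta+\sqrt{S(L)}\,G$ with $|z|\le M$. By (C2), $S(L)\ge c$. Also $A_L\to0$ in probability. So each sign has conditional probability at most $2/3$, if $L$ is large in terms of $M$ and $N$ is large. The upper limit of our probability is therefore at most $(2/3)^J+CJM^{-1/2}$. Let $M\to\infty$ and then $J\to\infty$.

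\paragraph{Failure implies a nonzero count}
Let $n_j=\lceil jt/(J\eps)\rceil$ for $1\le j\le J$. We show that
\begin{equation}\label{grid}
\limsup_{N\to\infty}\Pb(\tau_N\le t/\eps,\ K_{n_1}=\dots=K_{n_J}=0)\le Ct/J.
\end{equation}
By the fourth moment bounds, with probability tending to $1$ all $Y_n$ and $\zeta_n$ with $n\le n_J$ are at most $\eps^{-1/2}$. Let $n+1=\lceil\tau_N\rceil$, and suppose for instance that the trial is ahead at time $\tau_N$. The vector $w=x_n+(1,0)-X_n$ has $w^\theta>0$ and $\chi(w)\le\eps Y_n$. The second part of (C1) gives
\[
0\ge\theta(x(\tau_N))+1-\theta(X(\tau_N))\ge cw^\theta-C\eps(Y_n+\zeta_{n+1}).
\]
Thus $|w|\le C\eps^{1/2}$, and so $|D_{n+1}-1|\le C\eps^{1/2}$.

Apply Lemma~\ref{drift} and \eqref{Y} to $\psi(y)=(1-|y|)_+$, from the stopping time $\lceil\tau_N\rceil$ to the first $n_j\ge\lceil\tau_N\rceil$. If the above bounds on $Y$ and $\zeta$ hold up to that stopping time, the conditional mean of $\psi(D_{n_j})$ is at most $C\eps^{1/2}+Ct/J$. On the other hand, outside an event of vanishing probability, $K_{n_j}=0$ implies $\psi(D_{n_j})\ge1/2$ for each $j\le J$. This proves \eqref{grid}.

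\paragraph{Conclusion}
Up to a probability $Ct/J+o(1)$, the event $\{\tau_N\le t/\eps\}$ contains $\bigcup_{j<J}\{K_{n_j}\ne0\}$ and is contained in $\bigcup_{j\le J}\{K_{n_j}\ne0\}$. For the limit process, both unions approach $\{\mathcal T\le t\}$ as $J\to\infty$. Together with Section 5.4, this proves Theorem~\ref{main}(iii). \qed

\appendix
\section{Proof of Theorem \ref{neuron}}

\paragraph{The sampled response curve}
In case (T), let $\bR(\theta)=(R(\theta+j\alpha))_{0\le j<k}$. We claim that for all large $k$ this map embeds the circle in $\R^k\setminus\{0\}$. Since $\Delta$ has minimal period $1$, its translates separate points, have no common critical point and have no common zero. By compactness finitely many translates have these properties, and the properties are stable under $C^1$ perturbations. If $\alpha$ is irrational, then $R$ has the same nonzero Fourier modes as $\Delta$, so the argument applies to $R$, and the multiples of $\alpha$ are dense. If $\alpha$ is small, then $R/t_0$ is $C^1$-close to $\Delta$, and every point is within $\alpha$ of a multiple of $\alpha$. The claim follows in both cases.

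\paragraph{Conditions (H0), (C1) and (C2)}
In both cases the flow at input $I_0$ contracts the normal directions of $\Gamma$ exponentially, say at rate $2\mu$. Its derivative along $\Gamma$ over a time $L$ is $e^{o(L)}$, uniformly. In case (E) both facts hold because orbits on $\Gamma$ spend a bounded time outside any neighbourhood of $x_*$. Hence $T\Gamma$ has a continuous invariant complement, contracted at that rate \cite{HPS}.

Take tubular coordinates $(\theta,\bar r)$ with $\Gamma=\{\bar r=0\}$, where $\theta$ is the asymptotic phase in case (T). Let $L=kt_0$ and $r=e^{\mu L}\bar r$. On $\Gamma$, the derivative of the time $L$ flow has
\[
A^{r\theta}=0,\quad A^{\theta\theta}=e^{o(L)},\quad |A^{\theta r}|\le e^{-\mu L+o(L)},\quad |A^{rr}|\le Ce^{-2\mu L}.
\]
The second and third estimates also hold at all earlier times. So (C1) holds strictly on $\Gamma$ when $k$ is large.

Let $\pi$ be the covector field along $\Gamma$ which vanishes on the invariant complement and equals $d\theta$ on $T\Gamma$. The flow preserves it up to a positive factor. Changing one sample therefore produces a vector $w$ for which $\pi w$ is an integral of $\pi\partial_IF$ over the sampling interval, with a positive weight. This is nonzero for one of the first $k_0$ samples, with $k_0$ independent of the initial point. In case (T) the reason is that $\bR\ne0$. In case (E), some interval is spent near $x_*$. In the same way $\pi Q(k_0t_0)\pi^T>0$ for $k_0$ large, since it is an integral of $\sum_j\lambda_j(\pi\nu_j)^2$ with a positive weight.

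Thus at time $k_0t_0$ each of the two ranges contains a unit vector with $\pi w\ge c$. Its image at time $L$ lies in the corresponding range in (C2). This image has $\theta$ component at least $e^{-o(L)}$ and $r$ component at most $Ce^{-\mu L}$. So (C2) holds on $\Gamma$ when $k$ is large.

Fix such a $k$. By continuity, (C1) and (C2) hold on $U=\{|r|\le r_0\}$ for small $r_0$ and $\sigma$. On this set $|r(x_1)|\le|r(x_0)|/4+C\sigma$, which gives (H0) after decreasing $\sigma_0$.

\paragraph{Conditions (H2) and (C3) in case (E)}
The admissible values include constants $I_+$ and $I_-$ on the two sides of the bifurcation. Its standard description \cite[Chapter 7]{Kuz} is as follows. Under $I_+$, all orbits near $\Gamma$ wind around it forever. Under $I_-$, they converge either to a stable node or to a saddle, whose stable manifold $W$ is a hypersurface. This gives (H2).

Near the saddle $A^{\theta\theta}$ is close to $1$. So by \eqref{c1} the $\theta$ component of a vector of $\cC$ is multiplied by at least $2/3$ in each frame. Vectors tangent to $W$ decay faster than $3^{-n}$, because the stable multipliers are close to those at $x_*$. Hence $W$ is transverse to $\cC$. By (C2), for any $x\in U$ we have $\varphi_\xi(x)\notin W$ for almost every $\xi$. Use one frame which does this for both given points, and then use $I_-$ forever. Both solutions converge to the node and $A_n\to0$. This is (C3).

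\paragraph{Conditions (H2) and (C3) in case (T)}
Let $\iota_n\in\R^k$ now denote the normalized $n$th frame. Taylor's formula gives
\begin{equation}\label{exp}
\theta(x_1)=\theta(x_0)+k\alpha+\sigma\,\iota_1\cdot\bR(x_0)+\sigma^2\mathcal B(x_0,\iota_1,\sigma),
\end{equation}
where $\mathcal B$ is smooth and $\bR$ has been extended smoothly off $\Gamma$. For a suitable $C$, the tube $U_\sigma=\{|r|\le C\sigma\}$ is invariant and absorbs $U$. On it, $A^{\theta r}$ and $A^{r\theta}$ are $O(\sigma)$. Choosing $\iota_{n+1}=\pm c\,\bR(x_n)$ makes the phase advance by more than $k\alpha+c'\sigma$ per frame, or by less than $k\alpha-c'\sigma$. This gives (H2).

Let $w$ be the difference of two points of $U_\sigma$, lifted so that $|w^\theta|\le1/2$. Since $\bR$ is an embedding, $|\bR(\theta+w^\theta)-\bR(\theta)|\ge c|w^\theta|$. Choose the next frame of a fixed small length, parallel to this vector and with the appropriate sign. The new difference $\tilde w$ satisfies
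\[
|\tilde w^\theta|\le(1-c\sigma)|w^\theta|+C\sigma|w^r|,\qquad |\tilde w^r|\le C\sigma|w^\theta|+|w^r|/4.
\]
For small $\sigma$, the quantity $|w^\theta|+2C\sigma|w^r|$ is multiplied by at most $1-c\sigma/2$. The same argument, with $\bR'$, applies to tangent vectors. This is (C3). \qed

\section{Proof of Theorem \ref{weak}}

Both sides of the formula scale in the same way with the unit of time, so we take the frame as the unit. Then $b^2=\int_0^1|\bR'|^2d\theta$, and $\mathcal D$ is the average over $\Gamma$ of $\Sigma^{\theta\theta}$ at $\sigma=0$. We work on $U_\sigma$ and write $\theta_n=\theta(x_n)$. Constants do not depend on $\sigma$, and limits as $\sigma\to0$ are uniform in $x_0\in U_\sigma$.

\paragraph{Step 1: diffusion limit}
For a large constant $C'$, the narrow cone $\{|v^r|\le C'\sigma v^\theta\}$ and the wide cone $\{C'\sigma|v^r|\le v^\theta\}$ are both invariant. Let $a_n=(A_nv)^\theta$ with $v=(1,0)$. By \eqref{exp} and the invariance of the narrow cone,
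\[
\frac{a_{n+1}}{a_n}=1+\sigma\,\iota_{n+1}\cdot\big(\bR'(\theta_n)+O(\sigma)\big)+\sigma^2\partial_\theta\mathcal B\big((\theta_n,0),\iota_{n+1},0\big)+O(\sigma^3),
\]
where the term $O(\sigma)$ is known at time $n$.

We have $\theta_{n+1}=\theta_n+k\alpha+O(\sigma)$, with $k\alpha$ irrational. Averaging over long blocks of fixed length shows that $\sigma^2\sum_{n<t/\sigma^2}g(\theta_n)\to t\int g$ for continuous $g$, for every stimulus. The term $\partial_\theta\mathcal B$ has average zero. The martingale central limit theorem now gives
\[
\log a_{\lfloor t/\sigma^2\rfloor}\Longrightarrow bW_t-b^2t/2,
\]
with $W$ a Brownian motion. Each power of $a_{n+1}/a_n$ has conditional mean $1+O(\sigma^2)$, so moments converge too. In the same way $\theta_n-\theta_0-nk\alpha$, at $n=\lfloor t/\sigma^2\rfloor$, tends to a Gaussian variable of variance $t\int|\bR|^2$.

If $w$ is a unit vector with $w^\theta=0$, then $2C'\sigma A_jv/a_j\pm w$ lie in the wide cone and $2A_jv/a_j\pm w$ lie in $\cC$. Invariance of these cones gives, for all $w$,
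\[
(A_{j,n}w)^\theta=\frac{a_n}{a_j}\big(w^\theta+O(\sigma)|w|\big),\qquad \|A_{j,n}\|\le C\frac{a_n}{a_j}.
\]
Let $n=\lfloor T/\sigma^2\rfloor$. Since $\E a_n\to1$, we obtain $\|\nabla(P^n\theta-\theta)\|\to0$. By \eqref{Qsum}, $\sigma^2\|Q(n)\|$ has bounded moments, and
\begin{equation}\label{QT}
\sigma^2S(n)\Longrightarrow\mathcal Q_T=\mathcal D\int_0^Te^{2b(W_T-W_t)-b^2(T-t)}dt.
\end{equation}

\paragraph{Step 2: $\ell-\nabla\theta\to0$ uniformly on $U_\sigma$}
For $|w_0|\le1$ define
\[
w_{j+1}=A_{j,j+1}w_j-\partial_\iota\varphi\;\eta_j,\qquad
\eta_j=M\sigma w_j^\theta\,\bR(x_j)/|\bR(x_j)|^2,
\]
where $\partial_\iota\varphi$ is the derivative of $x_{j+1}$ with respect to $\iota_{j+1}$. If $M\sigma\le1$, then
\begin{align*}
w^\theta_{j+1}&=(1-M\sigma^2)w_j^\theta+\sigma\,\iota_{j+1}\cdot\nabla\bR(x_j)w_j+O(\sigma^2)|w_j|,\\
|w^r_{j+1}|&\le|w^r_j|/4+C\sigma|w_j^\theta|,
\end{align*}
with constants independent of $M$. For $M$ large and $\sigma$ small, it follows that $\E|w_j|^2\le(1-\sigma^2)^j$.

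Let $\mathsf p$ be the density of $\iota_1$. It has finite Fisher information, since it is $C^2$, nonnegative and compactly supported. Integration by parts gives
\[
\nabla P^ng(x_0)w_0=\E\,\nabla g(x_n)w_n-\E\Big[g(x_n)\sum_{j<n}\eta_j\cdot\nabla\log\mathsf p(\iota_{j+1})\Big].
\]
The sum is a centred martingale with second moment at most $C$. Therefore
\[
\|\nabla P^ng\|\le e^{-\sigma^2n/2}\|\nabla g\|+C\,\mathrm{osc}(g).
\]
Take $n=\lfloor T/\sigma^2\rfloor$, with $T$ large and then $\sigma$ small. By Step 1, the law of $\theta_n$ modulo $1$ is nearly uniform in the Wasserstein distance. So $\mathrm{osc}(P^ng)$ is at most an arbitrarily small multiple of $\|\nabla g\|$. Applying the last display twice gives $\|\nabla P^{2n}g\|\le\frac12\|\nabla g\|$. Since $\tilde h=P^{2n}\tilde h+P^{2n}\theta-\theta-2n\rho$, we conclude that
\[
\|\nabla\tilde h\|\le2\|\nabla(P^{2n}\theta-\theta)\|\to0.
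\]
In particular the constants in \eqref{L1} are uniform in $\sigma$.

\paragraph{Step 3: exchange of limits}
Fix $T$, let $n=\lfloor T/\sigma^2\rfloor$, and let $m_-$ and $m_+$ be the infimum and supremum of $\E s_n$ over $x_0$. By \eqref{QT} and Step 2, $\sigma m_\pm\to\mu_T:=\E\sqrt{\mathcal Q_T}$.

Split $Z_{j+n}$ into $A_{j,j+n}Z_j$ and the part generated after time $j$. Then \eqref{L1} gives $\E s_{j+n}-\E s_j\le m_++C$. The conditional mean of $s_{j+n}$ at time $j$ is at least $\max(s_j,m_-)$. Hence
\[
\E s_{j+n}-\E s_j\ge\E(m_--s_j)_+\ge m_--\sqrt{m_-}\;\E\sqrt{s_j}.
\]
By Step 1 there is $T_1$, independent of $T$, such that $n_1=\lfloor T_1/\sigma^2\rfloor$ satisfies $\E\|A_{n_1}\|^{1/2}\le1/2$. Then
\[
\E\|Q(j+n_1)\|^{1/4}\le\tfrac12\E\|Q(j)\|^{1/4}+C\sigma^{-1/2},
\]
so $\E\sqrt{s_j}\le C\sigma^{-1/2}$ when $j$ is a multiple of $n_1$. Let $j\to\infty$ along these multiples. By Proposition~\ref{gam}, $\E s_{j+n}-\E s_j\to n\gamma$. Thus
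\[
\mu_T-C\sqrt{\mu_T}\le T\liminf_{\sigma\to0}\frac\gamma\sigma\le T\limsup_{\sigma\to0}\frac\gamma\sigma\le\mu_T,
\]
with $C$ independent of $T$.

It remains to compute the limit of $\mu_T/T$. It\^o's formula gives
\[
d\sqrt{\mathcal Q}=\frac{\mathcal D}{2\sqrt{\mathcal Q}}\,dt+b\sqrt{\mathcal Q}\,dW,
\qquad\text{so}\qquad
\mu_T=\frac{\mathcal D}2\int_0^T\E\,\mathcal Q_t^{-1/2}dt.
\]
By time reversal, $\mathcal Q_t$ has the law of $\mathcal D\int_0^te^{2bW_s-b^2s}ds$. By Dufresne's identity \cite{Dufresne}, this increases to a variable with the law of $\mathcal D/(bG)^2$, where $G$ is standard normal. Hence $\mu_T/T\to\frac12b\sqrt{\mathcal D}\,\E|G|=b\sqrt{\mathcal D/(2\pi)}$. \qed

\end{document}
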